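\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{exa*}{Example}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\newenvironment{res}[2]{\par\medskip\noindent\textbf{#1} (#2)\textbf{.}\ \slshape}{\par\medskip}
\newenvironment{prf}{\begin{proof}[\upshape\bfseries Proof]}{\end{proof}}
\newenvironment{eqc}{\begin{enumerate}\renewcommand{\labelenumi}{\upshape(\textit{\roman{enumi}})}}{\end{enumerate}}
\newenvironment{prt}{\begin{enumerate}\renewcommand{\labelenumi}{\upshape(\alph{enumi})}}{\end{enumerate}}
\newcommand{\cnd}[1]{{\upshape(\textit{#1})}}

\newcommand{\ZZ}{\mathbb{Z}}
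\newcommand{\Rop}{R^\circ}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\DR}{\mathsf{D}(R)}
\newcommand{\tp}{\otimes_R}
\newcommand{\btp}{\mathbin{\overline{\otimes}}_R}
\newcommand{\ttp}{\mathbin{\widetilde{\otimes}}_R}
\newcommand{\Tor}{\operatorname{Tor}^R}
\newcommand{\bTor}{\overline{\operatorname{Tor}}{}^R}
\newcommand{\Stor}{\widetilde{\operatorname{Tor}}{}^R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Co}{\operatorname{C}}
\newcommand{\VV}{\operatorname{V}}
\newcommand{\Gfd}{\operatorname{Gfd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Spec}{\operatorname{Spec}}
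\newcommand{\lra}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Stable homology and Gorenstein flat dimension]{Stable homology and Gorenstein flat dimension over associative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Celikbas, Christensen, Liang, and Piepmeyer proved that a finitely generated module over a commutative noetherian ring has finite G-dimension precisely when its stable homology with coefficients in the ring is zero in all degrees.

We obtain a criterion with no hypothesis on the ring or the module. Every associative ring has a module $W$ such that finiteness of Gorenstein flat dimension is equivalent to vanishing of stable homology with coefficients in $W$ in a \textsl{single} degree. Any non-negative degree can be used, and in general no negative one.

Over commutative noetherian rings we also determine all modules whose stable homology with coefficients in the ring itself is zero. They are the modules of finite Gorenstein flat dimension if and only if the ring has finite Krull dimension.
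\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Stable homology is Vogel's extension of Tate homology to arbitrary rings; the first published account is due to Goichot \cite{Go}. To a right module $M$ and a left module $N$ over a ring $R$ it assigns groups $\Stor_i(M,N)$, $i\in\ZZ$, that measure the difference between absolute homology and the so-called unbounded homology:
\[
\cdots \to \Stor_i(M,N) \to \Tor_i(M,N) \to \bTor_i(M,N) \to \Stor_{i-1}(M,N) \to \cdots
\]

Celikbas, Christensen, Liang, and Piepmeyer \cite[thm.~3.11]{CCLP} found that this theory recognizes the G-dimension of Auslander and Bridger \cite{AB}: If $R$ is commutative and noetherian and $M$ is finitely generated, then $M$ has finite G-dimension if and only if $\Stor_i(M,R)=0$ for every $i\in\ZZ$. Their proof is a reduction to a theorem of Avramov, Iyengar, and Lipman \cite{AIL} on derived reflexivity, and it uses all three hypotheses. For the classical dimensions, Emmanouil and Manousaki \cite{EM} have since shown that over noetherian rings stable homology detects finite flat dimension and finite injective dimension of arbitrary modules. Here we treat the Gorenstein flat dimension \cite{EJT,Ho}, which extends the G-dimension to all modules over all rings.
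\[
\ast\ \ \ast\ \ \ast
\]
We write $\Rop$ for the opposite ring, so that $R$-modules are left modules and $\Rop$-modules are right modules. The first result dispenses with all three hypotheses, and it replaces infinitely many vanishing conditions by one.

\begin{res}{Associative rings}{\ref{thm:main}}
For every ring $R$ there is an $R$-module $W$ such that the following conditions on an $\Rop$-module $M$ are equivalent.
\begin{eqc}
\item $M$ has finite Gorenstein flat dimension.
\item $\Stor_i(M,W)=0$ for all $i\in\ZZ$.
\item $\Stor_i(M,W)=0$ for some $i\ge 0$.
\end{eqc}
\end{res}

\noindent
The range $i\ge0$ is optimal, whatever the choice of $W$ (\ref{exa:neg}). Over a left noetherian ring, $W$ is obtained from $R$ and the indecomposable injective modules by taking syzygies, cosyzygies, and direct sums. In particular, one gets a criterion for finite G-dimension over Artin algebras and noncommutative noetherian rings (\ref{cor:gdim}).

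One cannot in general take $W=R$ (\ref{rmk:sym}). For commutative noetherian rings we describe exactly what the coefficient module $R$ detects.

\begin{res}{Commutative rings}{\ref{thm:comm}}
Let $R$ be commutative and noetherian, and let $M$ be any $R$-module. One has $\Stor_i(M,R)=0$ for all $i\in\ZZ$ if and only if
\begin{enumerate}
\item $M_\p$ has finite Gorenstein flat dimension over $R_\p$ for every prime $\p$, and
\item for every $j$, the function $\depth R_\p$ is bounded on $\{\p \mid \depth M_\p\le j\}$.
\end{enumerate}
\end{res}

\noindent
The difficulty is that stable homology is built from infinite products and does not commute with localization. That its vanishing nevertheless localizes is the core of the proof. The theorem determines the rings over which finite generation can be dropped from \cite[thm.~3.11]{CCLP}.

\begin{res}{Krull dimension}{\ref{cor:krull}}
The following conditions on a commutative noetherian ring $R$ are equivalent.
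\begin{eqc}
\item $R$ has finite Krull dimension.
\item An $R$-module $M$ has finite Gorenstein flat dimension if and only if $\Stor_i(M,R)=0$ for all $i\in\ZZ$.
\end{eqc}
\end{res}

\noindent
For modules that are not finitely generated, the closest precursor known to us is a theorem of Christensen, Frankild, and Holm \cite[thm.~4.1]{CFH}. It says that if $R$ has a dualizing complex $D$, then $M$ has finite Gorenstein flat dimension if and only if the morphism $M\to\RHom_R(D,D\otimes_R^{\mathbf L}M)$ is invertible and $D\otimes_R^{\mathbf L}M$ has bounded homology. The result above requires neither a dualizing complex nor a boundedness assumption.

\begin{exa*}
Let $R$ be a regular ring of infinite Krull dimension, and choose primes $\p_n$ of height at least $2n$. Let $k_n$ be the residue field of $R_{\p_n}$ and $M_n$ its $n^{\rm th}$ syzygy over that local ring. The modules $\coprod_n k_n$ and $\coprod_n M_n$ are both locally of finite flat dimension, and both have infinite Gorenstein flat dimension. Stable homology with coefficients in $R$ is non-zero for the first and zero for the second, while $\Stor_0(-,W)$ is non-zero for both. See \ref{thm:main}, \ref{thm:comm}, and the proof of \ref{cor:krull}.
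\end{exa*}

\section{Tensor products and homology}

\noindent
We fix notation and recall what is needed from \cite[secs.~1--3]{CCLP}. In the first three sections, $R$ is an arbitrary associative ring with unit.

\begin{ipg}
Complexes are indexed homologically, and $\Sigma$ is the shift. For a complex $X$ we write $\Co_n(X)$ for the cokernel of $\partial_{n+1}$, and we set $\sup X=\sup\{i\mid \HH_i(X)\neq0\}$. For a bounded above complex $J$ we set $J^n=J_{-n}$ and write $J^{\ge n}$ for the subcomplex $0\to J^n\to J^{n+1}\to\cdots$. The syzygies and cosyzygies of a module $N$, in some chosen projective and injective resolutions, are denoted $\Omega_nN$ and $\Omega^nN$, with $\Omega_0N=N=\Omega^0N$. Direct limits are taken over directed sets.
\end{ipg}

\begin{ipg}
\label{tensor}
Let $F$ be an $\Rop$-complex and $J$ a bounded above $R$-complex. The \emph{unbounded tensor product} $F\btp J$ is the product totalization,
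\[
(F\btp J)_i=\prod_n F_{i+n}\tp J^n,
\]
and the \emph{stable tensor product} is defined by the exact sequence
\begin{equation}
\label{eq:ts}
0\lra F\tp J\lra F\btp J\lra F\ttp J\lra 0 .
\end{equation}
Both constructions preserve homotopies and degree-wise split exact sequences in either variable. As $F\ttp J=0$ when $J$ is bounded, one has $F\ttp J^{\ge m}\cong F\ttp J$ for every $m$. Notice that any elements $z_k\in F\tp J^{\ge n_k}$ of the same degree have a sum in $F\btp J$ provided that $n_k\to\infty$, and that the differential acts termwise on such sums.
\end{ipg}

\begin{ipg}
\label{homology}
Let $F\to M$ be a flat resolution over $\Rop$ and $N\to I$ an injective resolution over $R$. \emph{Unbounded} and \emph{stable homology} are given by
\[
\bTor_i(M,N)=\HH_i(F\btp I)\quad\text{and}\quad \Stor_i(M,N)=\HH_{i+1}(F\ttp I).
\]
These are additive functors with long exact sequences in both variables, and \eqref{eq:ts} yields an exact sequence
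\begin{equation}
\label{eq:les}
\Stor_i(M,N) \lra \Tor_i(M,N) \lra \bTor_i(M,N) \lra \Stor_{i-1}(M,N).
\end{equation}
Stable homology is zero when $N$ is injective, so there are isomorphisms
\begin{equation}
\label{eq:shift}
\Stor_i(M,\Omega^nN)\cong\Stor_{i-n}(M,N).
\end{equation}
\end{ipg}

The next lemma is a one-degree version of \cite[prop.~1.7]{CCLP}.

\begin{lem}
\label{lem:layers}
Let $F$ be an $\Rop$-complex, $J$ a bounded above $R$-complex, and $i\in\ZZ$.
\begin{prt}
\item If $\HH_{i+n}(F\tp J^n)=0$ for all $n$, then $\HH_i(F\btp J)=0$.
\item If $\HH_{l+n}(F\tp J^n)=0$ for $l\in\{i,i+1\}$ and all $n\ge m$, then the connecting map is an isomorphism $\HH_{i+1}(F\ttp J)\cong\HH_i(F\tp J^{\ge m})$.
\end{prt}
\end{lem}

\begin{prf}
(a) Let $z$ be a cycle of degree $i$ in $F\btp J^{\ge n}$. Its component in $F_{i+n}\tp J^n$ is a cycle of $F\tp J^n$, hence a boundary. Thus there is $y_n\in F_{i+n+1}\tp J^n$ with $z-\partial y_n$ in $F\btp J^{\ge n+1}$. Continuing in this way one gets $z=\partial(y_n+y_{n+1}+\cdots)$.

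(b) Apply (a) and \eqref{eq:ts} to $J^{\ge m}$.
\end{prf}

\begin{ipg}
\label{classW}
An $\Rop$-module is \emph{Gorenstein flat} if it is isomorphic to $\Co_0(T)$, where $T$ is an acyclic complex of flat $\Rop$-modules that remains acyclic when tensored with any injective $R$-module. The \emph{Gorenstein flat dimension} $\Gfd_{\Rop}M$ is the least length of a resolution of $M$ by Gorenstein flat modules.

Let $\cW$ be the smallest class of $R$-modules that contains the flat modules and the injective modules, is closed under direct sums and direct limits, and contains the third module of a short exact sequence whenever it contains the other two.
\end{ipg}

\begin{lem}
\label{lem:easy}
Assume that $\Gfd_{\Rop}M\le g<\infty$. For every $N$ in $\cW$ one has $\Stor_i(M,N)=0$ for all $i\in\ZZ$ and $\Tor_i(M,N)=0$ for all $i>g$.
\end{lem}

\begin{prf}
The long exact sequences reduce the claim to the case where $g=0$ and $M=\Co_0(T)$ as in \ref{classW}. Then $\HH_i(T\tp N)$ is isomorphic to $\Tor_i(M,N)$ for $i>0$, and to $\Stor_i(M,N)$ for all $i$ by \cite[thm.~3.10]{CCLP}. The class of modules $N$ with $T\tp N$ acyclic has all the properties listed in the definition of $\cW$.
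\end{prf}

\section{Embeddings into flat modules}
\label{sec:flat}

\noindent
To show that a module is Gorenstein flat, one has to map it into a flat module in a way that is injective after tensoring with injective modules. Over a left coherent ring, Enochs' flat preenvelopes \cite{En} do this, and a reader who is content with such rings can take Proposition~\ref{prp:embed} for granted. In general we use the principle of Bieri and Eckmann \cite{BE} and Brown \cite{Br} that commutation with direct limits forces finiteness. The passage through countable direct systems is in the spirit of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}.

\begin{dfn}
A homomorphism $M\to M'$ of $\Rop$-modules is \emph{I-monic} if $M\tp E\to M'\tp E$ is injective for every injective $R$-module $E$.

Let $N$ be an $R$-module with injective resolution $N\to I$. An $\Rop$-module $M$ is \emph{$N$-exact} if $M\tp N\to M\tp I$ is a quasi-isomorphism. This does not depend on the choice of $I$, and it passes from $N$ to its direct summands.
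\end{dfn}

\begin{ipg}
\label{closure}
Flat modules are $N$-exact, and so are direct sums of $N$-exact modules. Assume that $N$ is a direct limit of injective modules, and let $M\to M'$ be I-monic with cokernel $M''$. For the augmented resolution $I^+=(0\to N\to I^0\to\cdots)$ the sequence
\[
0\lra M\tp I^+\lra M'\tp I^+\lra M''\tp I^+\lra0
\]
is exact. Thus, if two of the modules $M,M',M''$ are $N$-exact, then so is the third.
\end{ipg}

\begin{ipg}
We write $(-)^*$ for the dual with values in $R$, on either side. If $L$ is a finitely presented $\Rop$-module and $E$ an injective $R$-module, then the natural map $L\tp E\to\Hom_R(L^*,E)$ is bijective, as both sides are right exact in $L$. Hence, for $M=\varinjlim L_\alpha$ with each $L_\alpha$ finitely presented, and for a bounded above complex $J$ of injective $R$-modules, there is a natural isomorphism
\begin{equation}
\label{eq:colim}
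\HH_0(M\tp J)\cong\varinjlim_\alpha\Hom_{\DR}(L_\alpha^*,J).
\end{equation}
\end{ipg}

\begin{ipg}
\label{setN}
We construct a set $\cN$ of $R$-modules. For a complex $Q$ and $n\ge0$, let $\tau_nQ$ be the quotient complex $0\to\Co_n(Q)\to Q_{n-1}\to Q_{n-2}\to\cdots$.

Fix a finitely presented $\Rop$-module $L$ and $n\ge0$. Choose a free resolution $Q\to L^*$ and bases for its components. The subcomplexes $Q(\beta)$ that are spanned by finitely many basis elements form a direct system with union $Q$, so one has
\[
\varinjlim_\beta\tau_nQ(\beta)=\tau_nQ\simeq L^*.
\]
The category of direct systems of $R$-modules over the given index set has enough injective objects. These have injective components, since the evaluation functors have exact left adjoints. Thus there is a direct system of injective resolutions $\tau_nQ(\beta)\to J(\beta)$, all concentrated in degrees at most $n$. Set $X(L,n)=\varinjlim J(\beta)$.

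Let $\cN$ be the set of all components of the complexes $X(L,n)$, where $n\ge0$ and $L$ runs through representatives of the finitely presented $\Rop$-modules. Each module in $\cN$ is a direct limit of injective modules. We call an $\Rop$-module \emph{$\cN$-exact} if it is $N$-exact for every $N\in\cN$.
\end{ipg}

\begin{lem}
\label{lem:step}
Let $M$ be $\cN$-exact and $n\ge0$. Every homomorphism $L\to M$ with $L$ finitely presented has a factorization $L\xrightarrow{g}L'\to M$, with $L'$ finitely presented, that has the following property. There is a bounded complex $Q'$ of finitely generated free $R$-modules, concentrated in non-negative degrees, and a morphism $Q'\to L^*$, such that $g^*$ factors in $\DR$ through the induced morphism $\tau_nQ'\to L^*$.
\end{lem}

\begin{prf}
Use the notation from \ref{setN}, and set $X=X(L,n)$. Let $I$ be the total complex of a Cartan--Eilenberg injective resolution of $X$. The columns of this double complex are injective resolutions of modules in $\cN$, and its diagonals are finite, so $M\tp X\to M\tp I$ is a quasi-isomorphism. Write $M=\varinjlim L_\alpha$ with each $L_\alpha$ finitely presented. Applying \eqref{eq:colim} to the complexes $J(\beta)$ and to $I\simeq L^*$, one finds that
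\[
\varinjlim_\beta\varinjlim_\alpha\Hom_{\DR}(L_\alpha^*,\tau_nQ(\beta))\lra\varinjlim_\alpha\Hom_{\DR}(L_\alpha^*,L^*)
\]
is bijective. The given homomorphism factors through some $g\colon L\to L_\alpha$, and $g^*$ represents an element on the right-hand side. After increasing $\alpha$, it therefore factors through some $\tau_nQ(\beta)$.
\end{prf}

\begin{lem}
\label{lem:tower}
Let $M$ be $\cN$-exact. Every homomorphism $L\to M$ with $L$ finitely presented factors through an $\cN$-exact module $G$ that admits an I-monic homomorphism to a flat module.
\end{lem}

\begin{prf}
Apply Lemma~\ref{lem:step} successively for $n=0,1,\dots$. This yields finitely presented modules $L=L_0\xrightarrow{g_0}L_1\xrightarrow{g_1}\cdots$ with compatible maps to $M$, bounded complexes $Q(n)$ of finitely generated free modules with morphisms $\varepsilon_n\colon Q(n)\to L_n^*$, and morphisms $\eta_n\colon L_{n+1}^*\to\tau_nQ(n)$ in $\DR$ that lift $g_n^*$. Set $G=\varinjlim L_n$.

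The morphism $\eta_n\varepsilon_{n+1}$ is represented by a chain map $Q(n+1)\to\tau_nQ(n)$. Lift its component of degree $n$ along $Q(n)_n\to\Co_n(Q(n))$ to get a chain map $\varphi_n$ from $Q(n+1)$ to $Q(n)$, defined in degrees at most $n$. In degree zero one has $\varepsilon_n\varphi_n=g_n^*\varepsilon_{n+1}$. Let $A(n)$ be the augmented complex
\[
\cdots\lra Q(n)_1\lra Q(n)_0\lra L_n^*\lra0
\]
with $L_n^*$ in degree $-1$. The maps $\varphi_n$ and $g_n^*$ form a chain map $A(n+1)\to A(n)$ in degrees at most $n$, and it induces zero in homology in every degree $i<n$. Indeed, for $i\ge0$ this holds because $\HH_i(\varphi_n)$ factors through $\HH_i(\varepsilon_{n+1})$, and for $i=-1$ because the image of $g_n^*$ is contained in that of $\varepsilon_n$.

The flat modules $F^i=\varinjlim_{n\ge i}Q(n)_i^*$ form a complex $F=(F^0\to F^1\to\cdots)$, and the maps $L_n\to L_n^{**}\to Q(n)_0^*$ yield a morphism $G\to F$. For an injective $R$-module $E$, the complex
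\[
0\lra G\tp E\lra F^0\tp E\lra F^1\tp E\lra\cdots
\]
is the degree-wise direct limit of the complexes $\Hom_R(A(n),E)$, so it is acyclic by the previous paragraph. In particular, $G\to F^0$ is I-monic.

Let $N\in\cN$ and let $N\to I$ be an injective resolution. As $N$ is a direct limit of injective modules, $G\tp N\to F\tp N$ is a quasi-isomorphism. The double complex $(F^i\tp I^j)$ has finite diagonals, so $G\tp I\to F\tp I$ is a quasi-isomorphism, and by flatness so is $F\tp N\to F\tp I$. It follows that $G$ is $N$-exact.
\end{prf}

\begin{prp}
\label{prp:embed}
Every $\cN$-exact $\Rop$-module admits an I-monic homomorphism to a flat module.
\end{prp}

\begin{prf}
Let $M$ be $\cN$-exact. For every homomorphism $f\colon L\to M$, with $L$ in a set of representatives of the finitely presented modules, choose a factorization $L\to G_f\to M$ and an I-monic map $G_f\to F_f$ as in Lemma~\ref{lem:tower}. Let $M(1)$ be the pushout of
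\[
M\longleftarrow\coprod_fG_f\lra\coprod_fF_f .
\]
Tensor products preserve pushouts, so $M\to M(1)$ is I-monic. Its cokernel is that of $\coprod G_f\to\coprod F_f$, and two applications of \ref{closure} show that $M(1)$ is $\cN$-exact. Moreover, every composite $L\to M\to M(1)$ factors through a flat module, and hence through a finitely generated free module.

Iterate to get I-monic maps $M\to M(1)\to M(2)\to\cdots$, and let $F$ be the direct limit. The map $M\to F$ is I-monic. Every homomorphism from a finitely presented module to $F$ factors through a finitely generated free module, so $F$ is flat.
\end{prf}

\subsection*{\textbf{\em Gorenstein flat modules}}
From here one builds totally acyclic complexes in the way that is familiar from coherent rings; cf.\ \cite[thm.~3.6]{Ho}.

\begin{ipg}
\label{modC}
Let $D$ be the direct sum of the modules in $\cN$ and the injective hulls of the cyclic $R$-modules. It belongs to $\cW$, and for every $\Rop$-module $M$ one has:
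\begin{enumerate}
\item If $M$ is $D$-exact, then it is $\cN$-exact.
\item If $\Tor_i(M,D)=0$, then $\Tor_i(M,E)=0$ for every injective $R$-module $E$.
\end{enumerate}
For (2), note that an element of $\Tor_i(M,E)$ comes from a finitely generated submodule of $E$. This submodule embeds in a finite direct sum of injective hulls of cyclic modules, and its inclusion into $E$ factors through that sum.

Nothing else about $D$ is used below. If $R$ is left noetherian, then the modules in $\cN$ are injective, so every $\Rop$-module is $\cN$-exact; in that case we take instead for $D$ the direct sum of the indecomposable injective $R$-modules. In either case, set
\[
C=\coprod_{n\ge0}\Omega^n(R\oplus D).
\]
For left noetherian $R$ one can thus take $C=D\oplus\coprod_{n\ge0}\Omega^nR$.
\end{ipg}

\begin{prp}
\label{prp:tor}
Let $M$ be an $\Rop$-module and $g\ge0$. One has $\Gfd_{\Rop}M\le g$ if and only if $\Tor_i(M,C)=0$ for all $i>g$.
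\end{prp}

\begin{prf}
As $C$ is in $\cW$, the ``only if'' part holds by Lemma~\ref{lem:easy}. For the converse, replace $M$ by $\Omega_gM$ and assume $g=0$. Set $B=R\oplus D$, and let $B\to I$ be the injective resolution that defines $C$. The maps $M\tp\Omega^nB\to M\tp I^n$ are injective, as $\Tor_1(M,\Omega^{n+1}B)=0$. Thus $M$ is $B$-exact and hence $\cN$-exact, and Proposition~\ref{prp:embed} provides an I-monic map $M\to F$ with $F$ flat.

The composite $M\tp\Omega^nB\to M\tp I^n\to F\tp I^n$ is injective and factors through $F\tp\Omega^nB$, so $M\tp C\to F\tp C$ is injective. Since $R$ is a summand of $C$, the map $M\to F$ is injective, and its cokernel $M'$ satisfies $\Tor_i(M',C)=0$ for all $i>0$. Repeat the construction with $M'$, and so on, and splice the result with a projective resolution of $M$. This gives an acyclic complex $T$ of flat modules with $\Co_0(T)\cong M$ and $\Tor_1(\Co_n(T),C)=0$ for all $n\in\ZZ$. By \ref{modC}(2), the complex $T\tp E$ is acyclic for every injective $R$-module $E$.
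\end{prf}

\section{Vanishing of stable homology $\widetilde{\mathrm{Tor}}(M,W)$}

\noindent
The next lemma converts vanishing of stable homology in two degrees into vanishing of absolute homology in all high degrees.

\begin{lem}
\label{lem:syz}
Let $M$ be an $\Rop$-module and $N$ an $R$-module, and set $V=\coprod_{n\ge0}\Omega_nN$. If $\Stor_0(M,V)=0=\Stor_{-1}(M,V)$, then $\Tor_n(M,N)=0$ for all $n\gg0$.
\end{lem}

\begin{prf}
Set $V_n=\Omega_nN$. By \eqref{eq:les} the map $\Tor_0(M,V)\to\bTor_0(M,V)$ is bijective, and the same is true for each summand $V_n$. Let $P\to M$ be a projective resolution, and let $V\to I$ and $V_n\to J(n)$ be injective resolutions.

For $n\ge1$, the iterated connecting homomorphism
\[
\Tor_n(M,N)\cong\Tor_1(M,V_{n-1})\lra\Tor_0(M,V_n)=\HH_0(P\tp J(n))
\]
is injective. Up to sign it is induced by a morphism $\Sigma^{-n}N\to V_n$ in $\DR$, which is represented by a chain map $\Sigma^{-n}N\to J(n)$. Every element in its image is, therefore, the class of a cycle that lies in the component $P_n\tp J(n)^n$. For each $n\ge1$ choose such a cycle $z_n$, with non-zero class whenever $\Tor_n(M,N)\neq0$. In that case the class $[z_n]$ is non-zero in $\bTor_0(M,V_n)$ as well.

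Lift the inclusions $V_n\to V$ and the projections $V\to V_k$ to the injective resolutions, and write $\iota_n$ and $\pi_k$ for the maps induced on unbounded tensor products with $P$. As $\iota_n(z_n)$ lies in $P_n\tp I^n$, the sum $z=\sum_n\iota_n(z_n)$ is a cycle in $P\btp I$. Fix $k\ge1$. The composite $J(n)\to I\to J(k)$ is homotopic to the identity for $n=k$ and to zero otherwise. Hence there are elements $y_n\in P_n\tp J(k)^{n-1}$ with
\[
\pi_k\iota_k(z_k)=z_k+\partial y_k\quad\text{and}\quad\pi_k\iota_n(z_n)=\partial y_n\ \text{ for } n\neq k .
\]
They have a sum in $P\btp J(k)$, so $\pi_k[z]=[z_k]$ holds in $\bTor_0(M,V_k)$.

On the other hand, $[z]$ comes from $\Tor_0(M,V)=\coprod_kM\tp V_k$, so $\pi_k[z]$ is zero for $k\gg0$. Thus $\Tor_k(M,N)=0$ for $k\gg0$.
\end{prf}

\begin{dfn}
\label{dfn:W}
With $C$ as in \ref{modC}, set
\[
V=\coprod_{n\ge0}\Omega_nC\qquad\text{and}\qquad W=\coprod_{n\ge0}\Omega^nV .
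\]
\end{dfn}

\begin{thm}
\label{thm:main}
Let $R$ be any ring. The following conditions on an $\Rop$-module $M$ are equivalent.
\begin{eqc}
\item $\Gfd_{\Rop}M$ is finite.
\item $\Stor_i(M,N)=0$ for every $N$ in $\cW$ and all $i\in\ZZ$.
\item $\Stor_i(M,W)=0$ for all $i\in\ZZ$.
\item $\Stor_i(M,W)=0$ for some $i\ge0$.
\end{eqc}
\end{thm}

\begin{prf}
By Lemma~\ref{lem:easy}, \cnd{i} implies \cnd{ii}. The module $W$ is in $\cW$, so \cnd{ii} implies \cnd{iii}, which implies \cnd{iv}. Assume \cnd{iv}. The modules $\Omega^iV$ and $\Omega^{i+1}V$ are summands of $W$, so \eqref{eq:shift} yields $\Stor_0(M,V)=0=\Stor_{-1}(M,V)$. By Lemma~\ref{lem:syz} one has $\Tor_n(M,C)=0$ for $n\gg0$, and \cnd{i} follows from Proposition~\ref{prp:tor}.
\end{prf}

For finitely generated modules over a two-sided noetherian ring, the Gorenstein flat dimension equals the G-dimension; see \cite[prop.~3.8]{CFH}.

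\begin{cor}
\label{cor:gdim}
Let $R$ be left and right noetherian. A finitely generated $\Rop$-module $M$ has finite G-dimension if and only if $\Stor_0(M,W)=0$.\qed
\end{cor}

No coefficient module can make a negative degree work in Theorem~\ref{thm:main}.

\begin{exa}
\label{exa:neg}
Let $k$ be a field and $R=k[x_1,x_2,\dots]$. The module $k=R/(x_1,x_2,\dots)$ is resolved by the union $P$ of the Koszul complexes $K(n)$ on $x_1,\dots,x_n$. For an injective $R$-module $E$, the complex $K(n)\tp E\cong\Hom_R(K(n)^*,E)$ has homology only in degree $n$, so $P\tp E$ is acyclic. Lemma~\ref{lem:layers}(a) and \eqref{eq:les} now give $\Stor_i(k,-)\cong\Tor_i(k,-)$ for all $i$. Thus the functor $\Stor_i(k,-)$ is zero for every $i<0$. However, $\Stor_0(k,R)\cong k$, so $\Gfd_Rk$ is infinite by Lemma~\ref{lem:easy}.
\end{exa}

\begin{rmk}
\label{rmk:sym}
Even over noetherian rings, $W$ cannot be replaced by $R$ in condition \cnd{iii}. Shaul \cite{Sh} has constructed a two-sided noetherian ring with $\id_RR=1$ and $\id_{\Rop}R=\infty$. Over this ring one has $\Stor_i(-,R)=0$ for all $i$. Let $M$ be the direct sum of the cyclic $\Rop$-modules $R/\fa$ and $E$ an injective cogenerator. For every $n$ the group
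\[
\Tor_n(M,E)\cong\coprod_{\fa}\Hom_R(\Ext^n_{\Rop}(R/\fa,R),E)
\]
is non-zero, so $\Gfd_{\Rop}M$ is infinite. Over an Artin algebra with $\id_RR$ finite and $\id_{\Rop}R$ infinite, the same applies to the finitely generated module $R/\operatorname{Jac}(R)$. Such algebras have been announced by Enomoto; see \cite[sec.~1]{CH}.
\end{rmk}

\section{Depth}

\noindent
In the rest of the paper, $R$ is commutative and noetherian, and $R\to I$ is a minimal injective resolution. The symbol $F$ denotes a bounded below complex of flat $R$-modules with $\HH_i(F)=0$ for $i>0$; for example, a flat resolution of a module.

\begin{ipg}
\label{matlis}
Let $E(\p)$ be the injective hull of $R/\p$, and set
\[
e_F(\p)=\sup(F\tp E(\p))\in\ZZ\cup\{\pm\infty\}.
\]
If $J$ is the minimal injective resolution of a finitely generated module $L$, then $E(\p)$ occurs in $J^n$ with finite multiplicity, and only if $n\ge\depth L_\p$. The localization $J_\p$ is the minimal injective resolution of $L_\p$; it consists of the summands $E(\q)$ with $\q\subseteq\p$.

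For a specialization closed set $Z\subseteq\Spec R$, the elements with support in $Z$ form a subcomplex $\Gamma_ZI$ of $I$. It consists of the summands $E(\q)$ with $\q\in Z$. We set
\[
I(\p)=(\Gamma_{\VV(\p)}I)_\p ;
\]
this subcomplex of $I_\p$ consists of the summands $E(\p)$. Notice that for a complex $J$ of $R_\p$-modules, each of the three tensor products in \eqref{eq:ts} agrees with the corresponding product of $F_\p$ and $J$ over $R_\p$.
\end{ipg}

\begin{ipg}
\label{depth}
Koszul complexes will be shifted so that their top component is in degree $0$. Let $(R,\m,k)$ be local and $X$ an arbitrary $R$-complex. Set $\depth X=-\sup\RHom_R(k,X)$.
\begin{prt}
\item One has $\depth X\ge-\sup X$.
\item By a theorem of Foxby and Iyengar \cite[thm.~2.1]{FI}, which needs no boundedness, one has $\depth X=-\sup\mathbf{R}\Gamma_\m X$. In particular, $\depth X=-\sup X$ if $\HH(X)$ is $\m$-torsion.
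\item If $K$ is the Koszul complex on a sequence in $\m$, then $\depth(K\tp X)=\depth X$. Indeed, $\RHom_R(k,K\tp X)$ is a finite direct sum of complexes $\Sigma^{-j}\RHom_R(k,X)$ with $j\ge0$, and $j=0$ occurs.
\end{prt}
The depth of a localization $X_\p$ is always computed over $R_\p$. By (a) one has $\depth F_\p\ge0$. As $F\tp I(\p)$ represents $\mathbf{R}\Gamma_{\p R_\p}F_\p$, part (b) yields
\begin{equation}
\label{eq:loc}
\depth F_\p=-\sup(F\tp I(\p))=\depth_{R_\p}(F\tp I(\p)).
\end{equation}
\end{ipg}

The next lemma goes back to Grothendieck \cite[6.10.6]{EGA}; we include a short proof.

\begin{lem}
\label{lem:generic}
Let $L$ be a finitely generated $R$-module and $\p$ a prime ideal. There is an element $x\notin\p$ such that for every prime $\q\supseteq\p$ with $x\notin\q$ one has
\[
\depth L_\q=\depth L_\p+\depth(R/\p)_\q .
\]
\end{lem}

\begin{prf}
Let $K$ be the Koszul complex on a set of generators for $\p$, and set $X=K\tp L$. The homology $\HH(X)$ is a finitely generated $R/\p$-module; choose $x\notin\p$ such that each $\HH_i(X)_x$ is free over $(R/\p)_x$. Let $\q$ be as in the statement. If $L_\p=0$, then $X_\q$ is acyclic and both sides are infinite. Otherwise $\sup X_\q=\sup X_\p=-\depth L_\p$ by \ref{depth}. All non-zero homology modules of $X_\q$ have the same depth $\delta=\depth(R/\p)_\q$, so the truncation triangles give $\depth X_\q=\delta-\sup X_\q$. Now apply \ref{depth}(c).
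\end{prf}

The following computation takes over the role played by \cite{AIL} for finitely generated modules. Like the argument there and the proof of \cite[lem.~5.3]{CCLP}, it exploits that $\RHom_R(k,R)$ is a complex of vector spaces.

\begin{lem}
\label{lem:local}
Let $(R,\m,k)$ be local, and let $J$ be $I$ or $I(\m)$. One has
\[
\depth(F\btp J)=\depth R-e_F(\m).
\]
\end{lem}

\begin{prf}
Let $Q\to k$ be a degree-wise finitely generated free resolution. For every bounded above complex $Y$ there is an isomorphism
\[
\Hom_R(Q,F\btp Y)\cong F\btp\Hom_R(Q,Y);
\]
in degree $i$ both sides are $\prod_{a,n}F_{i+a+n}\tp\Hom_R(Q_a,Y^n)$. Let $\mu_n$ be the rank of $\Ext_R^n(k,R)$, and let $J'$ be the complex $\coprod_n\Sigma^{-n}E(\m)^{\mu_n}$ with zero differential. Both $\Hom_R(Q,J)$ and $\Hom_R(Q,J')$ are bounded above complexes of injective modules, quasi-isomorphic to $\coprod_n\Sigma^{-n}k^{\mu_n}$, so they are homotopy equivalent. Hence
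\[
\Hom_R(Q,F\btp J)\simeq\Hom_R(Q,F\btp J')\cong\prod_n\Sigma^{-n}\Hom_R(Q,F\tp E(\m))^{\mu_n}.
\]
By \ref{depth}(b) one has $\sup\Hom_R(Q,F\tp E(\m))=e_F(\m)$, and the least $n$ with $\mu_n\neq0$ is $\depth R$.
\end{prf}

\begin{ipg}
If $F\ttp I(\p)$ is acyclic, then $F\tp I(\p)\to F\btp I(\p)$ is a quasi-isomorphism. In that case \eqref{eq:loc} and Lemma~\ref{lem:local}, applied over $R_\p$, yield
\begin{equation}
\label{eq:AB}
e_F(\p)=\depth R_\p-\depth F_\p .
\end{equation}
\end{ipg}

\begin{dfn}
\label{dfn:tame}
Let $Z\subseteq\Spec R$ be specialization closed. We say that $F$ is \emph{tame on} $Z$ if
\begin{enumerate}
\item $F\ttp I(\q)$ is acyclic for every $\q\in Z$, and
\item for every $j$, the function $\depth R_\q$ is bounded on $\{\q\in Z\mid\depth F_\q\le j\}$.
\end{enumerate}
\end{dfn}

\begin{prp}
\label{prp:glue}
If $F$ is tame on $Z$, then $F\ttp(\Gamma_ZI\tp N)$ is acyclic for every flat $R$-module $N$.
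\end{prp}

\begin{prf}
Call a complex $J$ \emph{admissible} if each $J^n$ is a direct sum of modules $E(\q)$ with $\q\in Z$ and $\depth R_\q\le n$. The complex $\Gamma_ZI$ is admissible.

Fix $i\in\ZZ$. Let $\q\in Z$ and $n\ge\depth R_\q$, and suppose that $e_F(\q)\ge i+n$. By \eqref{eq:AB} one has $\depth F_\q\le-i$ and $i+n\le\depth R_\q$, so \ref{dfn:tame}(2) bounds $n$ independently of $\q$. By Lemma~\ref{lem:layers}(b) there is, therefore, an integer $m$ such that
\[
\HH_{i+1}(F\ttp(J\tp N))\cong\HH_i(F\tp J^{\ge m})\tp N
\]
for every admissible $J$ and every flat $N$. Thus, on admissible complexes, $\HH(F\ttp-)$ commutes with direct sums and with tensoring by flat modules.

Consequently, it is enough to show that $F\ttp(\Gamma_ZI)_\p$ is acyclic for every prime $\p$. Filter $(\Gamma_ZI)_\p$ by the height of the primes that occur. This filtration is finite and degree-wise split, and each factor is a direct sum of complexes $I(\q)$ with $\q\in Z$. The claim now follows from \ref{dfn:tame}(1).
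\end{prf}

\section{Vanishing of stable homology $\widetilde{\mathrm{Tor}}(M,R)$}

\noindent
The main step is a converse to Proposition~\ref{prp:glue}.

\begin{prp}
\label{prp:tame}
If $F\ttp I$ is acyclic, then $F$ is tame on $\Spec R$.
\end{prp}

\begin{prf}
Assume not, and let $\p$ be maximal among the ideals $\fa$ such that $F$ is not tame on $\VV(\fa)$. Tameness passes to finite unions, so $\p$ is prime. We shall show that $F$ is tame on $\VV(\p)$.

Let $K$ be the Koszul complex on a set of generators for $\p$, and set $G=K\tp F$. This complex satisfies the standing assumptions on $F$. As $K$ is a bounded complex of finitely generated free modules, for every bounded above complex $J$ one has
\begin{equation}
\label{eq:K}
G\ttp J\cong K\tp(F\ttp J)\cong F\ttp(K\tp J).
\end{equation}
In particular, $G\ttp I$ is acyclic. For $\q\not\supseteq\p$ the complex $G_\q$ is contractible, so $\depth G_\q=\infty$ and $e_G(\q)=-\infty$. For $\q\supseteq\p$ one has $\depth G_\q=\depth F_\q$ and $e_G(\q)=e_F(\q)$ by \ref{depth}. By maximality of $\p$ it follows that $G\ttp I(\q)$ is acyclic for every $\q\neq\p$, so \eqref{eq:AB} gives
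\begin{equation}
\label{eq:eG}
e_G(\q)=\depth R_\q-\depth G_\q\le\depth R_\q\quad\text{for all }\q\neq\p .
\end{equation}
Set $d=\depth R_\p$ and $Z=\{\q\mid\q\not\subseteq\p\}$. There is a degree-wise split exact sequence
\begin{equation}
\label{eq:Z}
0\lra\Gamma_ZI\lra I\lra I_\p\lra0 .
\end{equation}

\smallskip
\emph{Step 1. One has $e_G(\p)\le d+1$.} By \eqref{eq:eG} and Lemma~\ref{lem:layers}(a), the complex $G\btp\Gamma_ZI$ has no homology in positive degrees. The same is true of $G\btp I\simeq G\tp I\simeq G$. Thus \eqref{eq:Z} yields $\sup(G\btp I_\p)\le1$, and then $d-e_G(\p)\ge-1$ by \ref{depth}(a) and Lemma~\ref{lem:local}.

\smallskip
\emph{Step 2. Condition \ref{dfn:tame}(2) holds for $F$ on $\VV(\p)$.} Assume not, and let $j\ge0$ be the least integer such that $\depth R_\q$ is unbounded on
\[
U=\{\q\supsetneq\p\mid\depth G_\q=j\}.
\]
By the choice of $j$, \eqref{eq:eG}, and Step 1, the function $e_G$ is bounded above on the primes $\q$ with $\depth G_\q<j$. Choose $m$ such that $m-j$ exceeds both this bound and $d+1$. In view of \eqref{eq:eG}, every prime $\q$ then satisfies
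\begin{equation}
\label{eq:m}
e_G(\q)\le n-j\quad\text{for all } n\ge\max\{m,\depth R_\q\}.
\end{equation}

Choose primes $\q_1,\q_2,\dots$ in $U$ as follows, where $d_k=\depth R_{\q_k}$. Require $d_1\ge m$, and for all $l<k$ require that $d_k$ exceed the height of $\q_l$ as well as the numbers $\depth R_\q$ for $\q\in U\cap\VV(\q_l)$. This is possible because $F$ is tame on each $\VV(\q_l)$. The sequence $(d_k)$ is strictly increasing, and there are no inclusions among the primes $\q_k$.

Fix $k$ and write $\q=\q_k$. By \eqref{eq:loc} one has $\HH_{-j}(G\tp I(\q))\neq0$. The complex $I(\q)$ is the localization at $\q$ of $\Gamma_{\VV(\q)}I^{\ge d_k}$, so there is a cycle $z_k$ of degree $-j$ in $G\tp\Gamma_{\VV(\q)}I^{\ge d_k}$ with non-zero class in
\[
\HH_{-j}(G\tp I(\q))\cong\HH_{-j}(G\btp I(\q)).
\]
By \eqref{eq:m} and Lemma~\ref{lem:layers}(a) one has $\HH_{1-j}(G\btp(I_\q^{\ge m}/I(\q)))=0$. Hence the class of $z_k$ remains non-zero in $\HH_{-j}(G\btp I_\q^{\ge m})$.

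As $d_k\to\infty$, the sum $z=\sum_kz_k$ is a cycle in $G\btp I^{\ge m}$. For $l\neq k$ one has $(\Gamma_{\VV(\q_l)}I)_{\q_k}=0$, so $z$ and $z_k$ have the same image in $G\btp I_{\q_k}^{\ge m}$. Therefore,
\begin{equation}
\label{eq:nonzero}
[z]\neq0\ \text{ in }\ \HH_{-j}(G\btp I_{\q_k}^{\ge m})\quad\text{for every }k .
\end{equation}

We now derive a contradiction from the acyclicity of $G\ttp I^{\ge m}\cong G\ttp I$. Both of the maps
\[
G\tp\Sigma^{-m}\Omega^mR\lra G\tp I^{\ge m}\lra G\btp I^{\ge m}
\]
are quasi-isomorphisms, so the class of $z$ comes from $\HH_{m-j}(G\tp L)$ for some finitely generated submodule $L$ of $\Omega^mR$. Let $L\to J$ be a minimal injective resolution. The inclusion of $L$ lifts to a morphism $J\to\Sigma^mI^{\ge m}$, so the class in \eqref{eq:nonzero} lies in the image of $\HH_{m-j}(G\btp J_{\q_k})$.

Lemma~\ref{lem:generic}, applied to $R$ and to $L$, provides $x\notin\p$ such that
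\[
\depth R_\q\le d+\depth L_\q\quad\text{for all }\q\supseteq\p\text{ with }x\notin\q .
\]
As $F$ is tame on $\VV(\p+Rx)$, there is a $k$ with $x\notin\q_k$. Suppose that $E(\q)$ occurs in $J_{\q_k}^n$. Then $x\notin\q$ and $n\ge\depth L_\q\ge0$, and we claim that
\[
e_G(\q)\le d+1+n<m-j+n .
\]
This is trivial for $\q\not\supseteq\p$, it holds by Step 1 for $\q=\p$, and for $\q\supsetneq\p$ it follows from \eqref{eq:eG} and the choice of $x$. Lemma~\ref{lem:layers}(a) now yields $\HH_{m-j}(G\btp J_{\q_k})=0$, contrary to \eqref{eq:nonzero}.

\smallskip
\emph{Step 3. The complex $F\ttp I(\p)$ is acyclic.} By Step 2 and the remarks preceding \eqref{eq:eG}, the complex $G$ is tame on $Z$. Thus $G\ttp\Gamma_ZI$ is acyclic by Proposition~\ref{prp:glue}, and then so is $G\ttp I_\p$ by \eqref{eq:Z}. Since $K\tp E(\q)$ is acyclic for $\q\subsetneq\p$, the inclusion $K\tp I(\p)\to K\tp I_\p$ is a quasi-isomorphism of bounded above complexes of injective modules, hence a homotopy equivalence. It follows from \eqref{eq:K} that $K\tp(F\ttp I(\p))$ is acyclic, so $F\ttp I(\p)$ has infinite depth over $R_\p$ by \ref{depth}(c). By Step 1 one has $e_F(\p)<\infty$, so Lemma~\ref{lem:layers}(b) shows that the homology of $F\ttp I(\p)$ is $\p$-torsion. By \ref{depth}(b) it is zero.

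\smallskip
Steps 2 and 3 and the maximality of $\p$ show that $F$ is tame on $\VV(\p)$, which is a contradiction.
\end{prf}

\begin{thm}
\label{thm:comm}
Let $R$ be a commutative noetherian ring. The following conditions on an $R$-module $M$ are equivalent.
\begin{eqc}
\item $\Stor_i(M,R)=0$ for all $i\in\ZZ$.
\item $\Stor_i(M,N)=0$ for all $i\in\ZZ$ and all $R$-modules $N$ of finite flat dimension.
\item $\Gfd_{R_\p}M_\p$ is finite for every prime $\p$, and for every $j$ the function $\depth R_\p$ is bounded on $\{\p\in\Spec R\mid\depth M_\p\le j\}$.
\end{eqc}
If they hold and $M\neq0$, then there is an equality, in which both sides may be infinite,
\[
\Gfd_RM=\sup\{\depth R_\p-\depth M_\p\mid\p\in\Spec R\}.
\]
\end{thm}

\begin{prf}
Let $F\to M$ be a flat resolution. If \cnd{i} holds, then $F$ is tame on $\Spec R$ by Proposition~\ref{prp:tame}. If $F$ is tame on $\Spec R$, then Proposition~\ref{prp:glue} yields \cnd{ii} for flat $N$, as $I\tp N$ is an injective resolution of $N$; the general case follows by induction on the flat dimension. Clearly \cnd{ii} implies \cnd{i}. Thus both conditions are equivalent to tameness of $F$ on $\Spec R$.

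Assume that they hold and that $M\neq0$. Let $g$ be the supremum in the statement; it is non-negative, as $M$ has an associated prime. By \eqref{eq:AB} one has $g=\sup_\p e_F(\p)$, so Lemma~\ref{lem:easy} gives $g\le\Gfd_RM$. Suppose that $g$ is finite, and let $i>g$. One has $\Tor_l(M,E)=0$ for all $l>g$ and every injective module $E$, so $\bTor_i(M,-)=0$ by Lemma~\ref{lem:layers}(a). By \eqref{eq:les} and \eqref{eq:shift}, the group $\Tor_i(M,\Omega^nR)$ is then a quotient of $\Stor_{i-n}(M,R)=0$. Thus $\Tor_i(M,C)=0$ for the module $C=D\oplus\coprod_n\Omega^nR$ from \ref{modC}, and Proposition~\ref{prp:tor} gives $\Gfd_RM\le g$. This proves the equality.

If $F$ is tame on $\Spec R$, then $F_\p$ is tame on $\Spec R_\p$, and the equality applied over $R_\p$ gives $\Gfd_{R_\p}M_\p\le\dim R_\p$. The second half of \cnd{iii} is condition \ref{dfn:tame}(2). Thus \cnd{i} implies \cnd{iii}.

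Finally, assume \cnd{iii}. Lemma~\ref{lem:easy} and Proposition~\ref{prp:tame}, both applied over $R_\p$, show that $F\ttp I(\p)$ is acyclic for every prime $\p$. Hence $F$ is tame on $\Spec R$.
\end{prf}

\begin{rmk}
For a finitely generated module $M$, the function $\depth R_\p-\depth M_\p$ is bounded above. This is \cite[thm.~1.1]{AIL}, and it follows from Lemma~\ref{lem:generic} by noetherian induction. Thus Theorem~\ref{thm:comm} and Lemma~\ref{lem:easy} recover \cite[thm.~3.11]{CCLP}.
\end{rmk}

\subsection*{\textbf{\em Krull dimension}}
It remains to decide when the conditions in Theorem~\ref{thm:comm} force finite Gorenstein flat dimension.

\begin{cor}
\label{cor:krull}
The following conditions on a commutative noetherian ring $R$ are equivalent.
\begin{eqc}
\item $R$ has finite Krull dimension.
\item An $R$-module $M$ has finite Gorenstein flat dimension if and only if $\Stor_i(M,R)=0$ for all $i\in\ZZ$.
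\end{eqc}
\end{cor}

\begin{prf}
By Lemma~\ref{lem:easy} and the equality in Theorem~\ref{thm:comm}, \cnd{i} implies \cnd{ii}.

Assume that $R$ has infinite Krull dimension. We first recall why $\depth R_\p$ is unbounded. Let $S$ be a localization of $R$ at a prime of height $h$, and let $\p$ be a prime of $S$ with $c=\dim S/\p\ge2$. Choose $x$ as in Lemma~\ref{lem:generic} for $L=S$; one can take it in the maximal ideal. Extend it to a system of parameters $x,y,\dots$ for $S/\p$, and choose a prime $\q\supseteq\p+Sy$ with $\dim S/\q=c-1$. Then $x\notin\q$, so $\depth S_\q\ge\depth S_\p+1$. Starting from $c=h$, one arrives at a localization of depth at least $h-1$.

For each $n\ge1$ choose a prime $\p_n$ with $\depth R_{\p_n}\ge2n$. Let $M_n$ be the $n^{\rm th}$ syzygy in a minimal free resolution over $R_{\p_n}$ of the quotient of $R_{\p_n}$ by a maximal regular sequence. It has depth $n$ over $R_{\p_n}$ and finite flat dimension over $R$. We verify condition \ref{thm:comm}\cnd{iii} for $M=\coprod_nM_n$.

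Let $\q$ be a prime. Theorem~\ref{thm:comm} bounds the Gorenstein flat dimension of each $R_\q$-module $(M_n)_\q$ by $\dim R_\q$, and the same bound then holds for their direct sum $M_\q$. Next, $\depth M_\q$ is the infimum of the numbers $\depth(M_n)_\q$. If $\q\not\subseteq\p_n$, then some element of $\q$ acts invertibly on $M_n$, so $\depth(M_n)_\q=\infty$. If $\q\subseteq\p_n$, then $(M_n)_\q$ is an $n^{\rm th}$ syzygy, so its depth is at least $\min\{n,\depth R_\q\}$. Thus $\depth M_\q\le j$ implies that $\depth R_\q\le j$ or that $\q\subseteq\p_n$ for some $n\le j$. In either case $\depth R_\q$ is bounded in terms of $j$.

By Theorem~\ref{thm:comm} one has $\Stor_i(M,R)=0$ for all $i\in\ZZ$, and
\[
\Gfd_RM\ge\depth R_{\p_n}-\depth M_{\p_n}\ge2n-n=n
\]
for every $n$. Thus \cnd{ii} fails.
\end{prf}

\end{document}
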